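# Cox rings of very general del Pezzo surfaces are Koszul

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Won computed the regularity, projective dimension and Hilbert function of the Cox ring of a del Pezzo surface in characteristic zero. We extend their theorem to every characteristic and identify the Picard-graded Hilbert series with that of an explicit flag complex. For a very general surface, this complex gives a monomial basis of the Cox ring and proves that the ring is Koszul. This includes degrees one and two. No computer calculation is used.

## 1. Known and new results

Let $S$ be a del Pezzo surface of degree $9-r$, with $4\le r\le 8$, over an algebraically closed field $\Bbbk$. Put $A=\operatorname{Cox}(S)$, $K=K_S$ and $\deg D=-K\cdot D$. We call $(-1)$-curves *lines*. Let $\mathcal P$ be the set of effective classes of degree one. It consists of the lines and, if $r=8$, the class $o=-K$.

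The best previous results known to me are the following.

* $A$ is generated in degree one, by $g_r=10,16,27,56,242$ elements [BP]. Its relations are generated by quadrics [STV, LV, SX, TVV]. For $r=8$ in characteristic two, [TVV] proves this for a general surface, which is all we use.
* In characteristic zero, $A$ is Gorenstein [P], and Park and Won [PW] determined its regularity, projective dimension and Hilbert function. In positive characteristic, $A$ is Cohen–Macaulay when $S$ is globally $F$-regular [GOST]. This leaves out some surfaces in characteristics 2, 3 and 5.
* Sturmfels and Xu [SX] found toric degenerations of $A$ by computer, in characteristic zero. These give lattice-point formulas for the multigraded Hilbert function.
* $A$ is Koszul for $r\le5$ [STV]. This means that $\operatorname{Tor}^A_i(\Bbbk,\Bbbk)_j=0$ for $i\ne j$; the case $i=2$ is quadratic generation of the relations. I believe the very general cubic surface in characteristic zero is covered by [SX, §5], and I claim no novelty for that case. I know of no earlier proof of Koszulness for any surface of degree one or two.

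**Theorem 1.** *For every $S$, in every characteristic, $A$ is Gorenstein with canonical module $A(K)$. Hence*
$$\operatorname{reg}A=2(r-3),\qquad \operatorname{pd}A=g_r-r-3,$$
*and in all nonnegative degrees the Hilbert function is the polynomial given in* [PW].

Let $s\in H^0(-K)$ define a smooth curve. Put $B=A$ for $r\le6$, and $B=A/(s)$ for $r=7,8$. The ring $B$ has one generator $X_a$ for each $a\in\mathcal P$.

**Theorem 2.** *There is an explicit flag simplicial complex $\Delta_r$ on $\mathcal P$ with the following properties, in every characteristic.*

1. *For every $S$,*
$$\sum_D h^0(D)\,q^D=\frac1{(1-q^{-K})^{\epsilon}}\sum_{\sigma\in\Delta_r}\ \prod_{a\in\sigma}\frac{q^a}{1-q^a},$$
*where $\epsilon=0$ for $r\le 6$ and $\epsilon=1$ for $r=7,8$.*
2. *For very general $(S,s)$, the monomials supported on faces of $\Delta_r$ form a basis of $B$.*
3. *For very general $S$, the ring $A$ is Koszul.*

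"Very general" means outside a countable union of proper closed subsets defined over the prime field. Thus (3) holds whenever the blown-up points have algebraically independent coordinates. I do not prove Koszulness for every surface.

**Corollary 3.** *For very general $S$, the Betti numbers of $A$ over its polynomial ring satisfy $b_{i,j}=0$ for $j>2i$. This bound is attained for every $i\le r-3$.*

The use of a valued field to degenerate a Cox ring follows [SX]. We use theta functions on a Tate curve to reach a Stanley–Reisner ring, in the spirit of [GP]. The sheaf of algebras in §2 is an instance of the construction in [AH].

## 2. Proof of Theorem 1

The effective cone of $S$ is generated by lines. A nef class $P$ is effective, and $|2P|$ is base-point free [TVV, §3]. Kawamata–Viehweg vanishing holds on $S$ in every characteristic [CT, Proposition A.1]. Thus $H^{>0}(P)=0$ for $P$ nef, and $H^{>0}(K+P)=0$ for $P$ nef and big.

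For $D$ in the effective cone, put
$$n_E(D)=\max(0,-D\cdot E),\qquad P(D)=D-\sum_{E\text{ a line}}n_E(D)E .$$
Lines spanning a negative definite lattice are disjoint, so this is the Zariski decomposition. Hence $h^0(D)=\chi(P(D))$. In particular, the multigraded Hilbert function depends only on $r$.

The functions $n_E$ are subadditive, so $\mathcal A=\bigoplus_D\mathcal O_S(P(D))$ is a sheaf of algebras. It has no higher cohomology, and $H^0(\mathcal A)=A$. The ideal $\mathfrak m=A_+$ generates $\mathcal A_+$ up to radical, because $|2P(D)|$ is free. The Čech complex on generators of $\mathfrak m$ therefore gives
$$R\Gamma_{\mathfrak m}(A)=R\Gamma\bigl(S,R\underline\Gamma_{\mathcal A_+}(\mathcal A)\bigr).\tag{1}$$

Put $\rho=r+1$, and let $R_0=\Bbbk[y_E]$ have one variable for each of the $\nu$ lines. Let
$$R=\bigoplus_D R_0\,y^{n(D)}\chi^D .$$
This is the normal semigroup ring of the cone of pairs $(D,e)$ with $D$ in the effective cone and $e_E\ge n_E(D)$ for all $E$. Locally on $S$, the algebra $\mathcal A$ is the base change of $R$ that sends $y_E$ to an equation of $E$.

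By the theorems of Hochster and Danilov–Stanley [BH, Theorem 6.3.5], $R$ is Cohen–Macaulay, and its top local cohomology has as a basis the inverses of the interior monomials. As $R$ is free over $R_0$, its fibres are Cohen–Macaulay of dimension $\rho$. So $H^i_{R_+}(R)=0$ for $i\neq\rho$, and the graded pieces of $H^\rho_{R_+}(R)$ are finite free $R_0$-modules that commute with base change.

The top local cohomology of $R$ is $H^\nu_{(y)}H^\rho_{R_+}(R)$. Its basis consists of the $y^{-e}\chi^{-D}$ with $D$ big and $e_E>n_E(D)$ for all $E$. Comparing multidegrees gives
$$H^\rho_{R_+}(R)=\bigoplus_{D\text{ big}}R_0\,y^{-n(D)}\chi^{-D}.$$
Away from the lines we have $\mathcal A=\bigoplus\mathcal O(D)$, so there the piece of degree $-D$ is $\mathcal O(-D)$. The last formula identifies its extension across the lines as $\mathcal O(-P(D))$. Thus (1) becomes
$$H^{\rho+i}_{\mathfrak m}(A)=\bigoplus_{D\text{ big}}H^i(S,-P(D)).$$
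This vanishes for $i\ne2$, so $A$ is Cohen–Macaulay of dimension $r+3$.

The ring $A$ is factorial [EKW], so $\omega_A=\bigoplus_{D\text{ big}} H^0(K+P(D))$ is free of rank one. Its piece of degree $-K$ is nonzero, and its piece of degree $D$ vanishes unless $D+K$ is effective. So its generator has degree $-K$, and the $a$-invariant is $r-9<0$.

It follows that $\operatorname{reg}A=(r+3)+(r-9)$ and that the Hilbert function is polynomial in nonnegative degrees. The Auslander–Buchsbaum formula gives $\operatorname{pd}A$. ∎

## 3. A degeneration criterion

The class $a+b$, for $a,b\in\mathcal P$, fails to be nef exactly when $a,b$ are equal or disjoint lines. In that case $\{a,b\}$ is the only pair with this sum. A *conic* is a nef class of degree two and square zero. Its pencil has $r-1$ reducible fibres.

Riemann–Roch and vanishing give $\dim B_Q=2$ for nef $Q$ of degree two. They give $\dim B_D=3$ for nef $D$ of degree three, except that $\dim B_{-K}=4$ when $r=6$.

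Fix a homomorphism $\lambda:\operatorname{Pic}S\to\mathbb Q$ taking no integer value on a root, and a function $w:\mathcal P\to\mathbb Q$. A *lift* of $a\in\mathcal P$ is a pair $(a,m)$ with $m\in\mathbb Z$. Its *height* is $\lambda(a)+m$, and its *energy* is $(\lambda(a)+m)^2+w(a)$.

For nef $Q$ of degree two and $N\in\mathbb Z$, consider the unordered pairs of lifts with sum $(Q,N)$. Call $(\lambda,w)$ *admissible* if the following conditions always hold.

* **(A1)** There is a unique pair of least total energy. Its underlying pair in $\mathcal P$ is called *selected*. It depends only on $Q$ and the parity of $N$.
* **(A2)** The two parities select different pairs. If $r=8$, the minimizer for $(2o,0)$ is $\{(o,0),(o,0)\}$.
* **(A3)** If $Q$ is a conic, the minimizer is the pair whose heights are closest.

Call $a,b$ *adjacent* if $a+b$ is not nef or $\{a,b\}$ is selected. Every element is adjacent to itself. Let $\Delta$ be the clique complex of this relation. A *standard triple* is a multiset of three pairwise adjacent elements.

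**Proposition 4.** *Suppose $(\lambda,w)$ is admissible, and every nef class $D$ of degree three is the sum of at most $\dim B_D$ standard triples. Then Theorem 2 holds with $\Delta_r=\Delta$.*

*Proof.* **The surface.** Let $\Bbbk_0$ be the prime field, $O=\Bbbk_0[[\tau]]$ and $\Omega=\operatorname{Frac}O$. Let $t$ be a positive power of $\tau$ whose exponent clears all denominators below.

On the Tate curve $C=\mathbb G_m/t^{2\mathbb Z}$ (see [FP, §5.1]), let $\mathcal L_D$ be the line bundle whose sections satisfy
$$f(t^2\zeta)=t^{-2\lambda(D)}(t\zeta)^{-\deg D}f(\zeta).$$
It has degree $\deg D$, depends additively on $D$, and is nontrivial when $D$ is a root.

Let $L,E_1,\dots,E_r$ be the usual basis of the Picard lattice. Embed $C$ in $\mathbb P^2$ by $\mathcal L_L$, and blow up the points corresponding to the $\mathcal L_{E_i}$. These points are in general position because the root bundles are nontrivial. We obtain a del Pezzo surface over $\Omega$ on which $C=\{s=0\}$ is anticanonical and $\mathcal O(D)|_C\cong\mathcal L_D$. Choose the generators so that $X_a$ restricts to
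$$\theta_a(\zeta)=\sum_{m\in\mathbb Z}t^{(\lambda(a)+m)^2+w(a)}\zeta^m .$$

**The quadrics.** For nef $Q$ of degree two we have $B_Q=H^0(C,\mathcal L_Q)$. A section is determined by its coefficients of $\zeta^0$ and $\zeta^1$. Divide the coefficient of $\zeta^N$ by $t^{e_N}$, where $e_N$ is the least energy for $(Q,N)$. Modulo $\tau$, the two selected products then have coordinates $(1,0)$ and $(0,1)$, and every other product has coordinates $(0,0)$. This proves:

$(*)$ The adjacent products form a basis of $B_2$. Every other product is a combination of them with coefficients in $\tau O$.

Let $Y$ parametrize the blown-up points together with the sections $s$ and $X_a$. It is irreducible and is covered by open subsets of affine space. Condition $(*)$ is $\tau$-adically open on $Y(\Omega)$, so it holds on a Zariski dense set. We may therefore move our point so that $(*)$ holds and, by [TVV], the relations of $B$ are generated by quadrics.

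By $(*)$, these quadrics have a basis $f_i\in O[X_a]$ whose reductions $m_i$ modulo $\tau$ are the nonadjacent products. Put $\widetilde B=O[X_a]/(f_i)$. Its generic fibre is $B$, and its special fibre is $\Bbbk_0[\Delta]$.

**Flatness.** If $\deg D=3$ and $D\cdot E<0$ for a line $E$, every triple with sum $D$ contains $E$. The number of standard ones is then at most $\dim B_{D-E}\le\dim B_D$, since $B$ is a domain. Together with the hypothesis, this gives $\dim\Bbbk_0[\Delta]_3\le\dim B_3$. So $\widetilde B_3$ is free over $O$.

It follows that every linear syzygy of the $m_i$ lifts to a syzygy of the $f_i$. The syzygies of quadratic monomials are generated by linear syzygies and Koszul syzygies, so they all lift. Hence $\widetilde B$ is flat over $O$, and the monomials supported on $\Delta$ form a basis. This proves (1), because the Hilbert function depends only on $r$.

**Koszulness.** The ring $\Bbbk_0[\Delta]$ has quadratic monomial relations, so it is Koszul [F]. In each degree, the bar complex of $\widetilde B$ is a finite complex of finite free $O$-modules. By semicontinuity, $B$ is Koszul. A standard graded algebra is Koszul if its quotient by a nonzerodivisor of degree one or two is Koszul [BF]. Hence $A$ is Koszul.

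In each fixed degree, the basis property and the vanishing of off-diagonal Tor are Zariski open conditions on $Y$. We have shown that they are nonempty, which proves (2) and (3). ∎

The same proof with $O=\mathbb Z_p$ gives a Zariski dense set of surfaces over $\mathbb Q$ with Koszul Cox ring, because $Y(\mathbb Q)$ is dense in $Y(\mathbb Q_p)$.

It remains to construct $(\lambda,w)$ for each $r$.

## 4. Conics, classes of square one, and $r\le6$

Let $Q$ be a conic. The pairs of lifts with sum $(Q,N)$ span intervals with a common midpoint. Components of different fibres differ by a root, so their lifts have different heights. The shortest interval therefore contains no lift of a component of another fibre. It has length less than one and comes from a unique pair.

The same fibre cannot give the shortest interval for both parities, since the two intervals would then cover $\mathbb R/\mathbb Z$. So (A1)–(A3) hold for conics when $w=0$.

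**Lemma 5.** *For admissible $(\lambda,w)$, a nef class of degree three and square one is the sum of at most three standard triples.*

*Proof.* The class is $L$ for some contraction to $\mathbb P^2$. The triples with this sum are $\{E_i,E_j,L-E_i-E_j\}$. Lift a standard one so that both pairs containing $L-E_i-E_j$ are closest pairs. Translate so that the sum is $(L,N)$ with $N\in\{0,1,2\}$. We show that $N$ determines the triple.

Subtract $(\lambda(L)+N)/3$ from all heights, so that the three heights sum to zero. Their convex hull $I$ contains no lift of $E_k$ for $k\ne i,j$. It therefore has length less than one, and contains no lift of any $E_k$ besides the two chosen ones.

Among all lifts of $E_1,\dots,E_r$, fix one whose height $\mu$ has least absolute value. Suppose it is not in the triple. Then $\mu\notin I$, say $\mu>\max I\ge0$. The lifts of $E_i$ and $E_j$ then have heights at most $-\mu$. The third height is at least $2\mu$, a contradiction.

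So the triple contains the fixed lift, and (A1) determines its other two members. ∎

By the Hodge index theorem and parity, a nef class of degree three has square one when $r\le 6$, except for $-K$ when $r=6$. So for $r=4,5$, any $\lambda$ as in §3 works with $w=0$.

For $r=6$, fix lines with $F_1+F_2+F_3=-K$. Take $w=0$ and $\lambda$ generic and close to $D\mapsto\sum_j j(D\cdot F_j)/3$. Let cluster $j$ consist of $F_j$ and the eight lines outside the triangle that meet it. Its heights are close to $j/3$ modulo $\mathbb Z$. The triples with sum $-K$ are of three kinds.

* The triple $\{F_1,F_2,F_3\}$.
* Triples containing exactly one $F_j$. One selected pair of $-K-F_j$ consists of the other two sides of the triangle. So at most one such triple is standard for each $j$.
* Triples $\{G_1,G_2,G_3\}$ with $G_j\neq F_j$ in cluster $j$.

In the last case, the conic $G_1+G_2$ has one fibre inside cluster 3 and four fibres $G_1^i+G_2^i$. The first is selected. The other selected fibre minimizes $\lambda(G^i_2-G^i_1)$. Intersecting with $F_1$ and with the fibre components shows that
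$$\sum_i(G_2^i-G_1^i)=2(F_1-F_2).$$
A standard triple would therefore satisfy $\lambda(G_2-G_1)<\lambda(F_1-F_2)/2$, together with the two cyclic analogues. Their sum is $0<0$. Hence at most four triples are standard, as required.

## 5. A lemma on subsets

We write subsets of $[1,n]$ as strings, and $e_T$ for the indicator vector of $T$.

Two sets $T,T'$ of the same size, at most three, are *balanced* if the nonzero entries of $e_T-e_{T'}$ form, up to a global sign, an initial segment of
$$+\,-\,-\,+\,+\,-.$$
Thus disjoint 2-sets are balanced when they are nested. A balanced pair is determined by $e_T+e_{T'}$. It also satisfies:

**(Bal)** The two smallest elements of $T\triangle T'$ lie in different sets, and so do the two largest.

Call an index *missing* for $(T,U)$ if it lies outside $T\cup U$. The pair $(T,U)$ is *low* if one of the following holds:

* $T\cap U=\emptyset$;
* $T\cap U=\{m\}$, and no index below $m$ is missing;
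* $T\cap U=\{p<q\}$, exactly one index below $q$ is missing, and it is below $p$;
* $T=U=145$.

The intersection of a low pair lies in $[1,3]$ for 2-sets, and in $[1,5]$ for 3-sets.

**Lemma 6.** *Fix $(|T|,|U|)$ among $(3,1),(2,2),(2,3),(3,2),(3,3)$. Suppose that $T,T'$ are balanced, that $(T,U)$ and $(T',U)$ are low, and that $e_T+e_{T'}-e_U=e_W$ for a set $W$. Then $W$ determines $U$, and hence $\{T,T'\}$.*

*Proof.* Note that $T\cap T'\subset U\subset T\cup T'$. We exchange $T$ and $T'$ freely.

**Sizes (3,1).** Let $U=\{m\}\subset T$, so that $[1,m]\subset T$. If $m\in T'$, then $[1,m]\subset T\cap T'$, so $m=1$. Otherwise $T,T'$ are disjoint, and (Bal) gives $m=1$.

**Sizes (2,2).** If $U=T$, then $U=23$ and $W=T'$. The conditions on $T'$ give $1\in W$ or $W=23$.

Otherwise $U=\{p<q\}$, and $T=\{b,p\}$, $T'=\{c,q\}$ are disjoint. Lowness gives $p=1$ and $[2,q-1]\subset\{c\}$. Nestedness gives $b>c,q$. So either $U=12$ and $\min W\ge3$, or $U=13$ and $W=\{2,b\}$ with $b\ge4$.

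**Sizes (2,3).** Let $W=\{b\}$. If $b\in U$, then $T\cup T'=U$. Lowness says that exactly one index below $\max U$ is outside $U$, and that it is below $\min U$. So $U=234$.

Otherwise $T\subset U$ and $T'=\{b,m\}$ are disjoint. If $m=1$, then $U=134$, and nestedness gives $b\ge5$. If $m>1$, lowness gives $b=1$, nestedness gives $m=\max U$, and then $U=234$. Thus $U=234$ for $b\le4$, and $U=134$ for $b\ge5$.

**Sizes (3,2).** Let $U=\{p<q\}$. If neither set contains $U$, then $T\ni p$ and $T'\ni q$ are disjoint. Lowness gives $p=1$ and $[2,q]\subset T'$, and balance gives $q\le3$. This produces the first two rows of the table below.

Otherwise $T=U\cup\{a\}$ and $W=T'\cup\{a\}$. Lowness gives $U=34$, $24$ or $23$ according as $a\le2$, $a=3$ or $a\ge4$.

* If $U\subset T'$, the same rule applies to the extra element of $T'$. So either $U=34$ and $W=1234$, or $U=23=W\cap[1,3]$.
* If $U\cap T'=\{m\}$, then $1\in T'$ and $a>m$. So either $U=24$ and $W\cap[1,4]=123$, or $U=23$ and $W\cap[1,3]=\{1,m\}$.
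* If $U\cap T'=\emptyset$, balance excludes $T=134$ and $T=234$, and forces $1\in T'$. So $U=23$ and $W\cap[1,3]=\{1\}$.

The resulting conditions are mutually exclusive:

| $U$ | condition on $W$ |
|---|---|
| 12 | $W\cap[1,2]=\emptyset$ |
| 13 | $W\cap[1,3]=\{2\}$ |
| 23 | $W\cap[1,3]$ is $1$, $12$, $13$ or $23$ |
| 24 | $W\cap[1,4]=123$ |
| 34 | $W=1234$ |

**Sizes (3,3).** Suppose first that $T=U$. Then $U=145$ and $W=T'$. Lowness allows $W\cap U$ to be $\emptyset$, $1$, $4$, $5$, $45$ or $145$. The conditions then give, respectively, $W=23j$; $12j$ or $13j$; $234$; $235$; $245$ or $345$; and $145$. Here $j\ge6$.

Suppose next that $T$ and $T'$ each meet $U$ in two elements. Then $U\subset[2,5]$. The set $W$ consists of the common element of $T,T'$ and their two distinct extra elements outside $U$. Lowness gives the following.

* For $U=234$, both extra elements are at least 5.
* For $U=235$, a set containing 5 has extra element 4. The other set is then $23j$ with $j\ge6$.
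* For $U=245$, the extra element is 3 unless the set is $145$. So the sets are $145$ and one of $234$, $235$.
* For $U=345$, the extra elements are 1 and 2.

Finally, suppose $T\cap U=\{p<q\}$ and $T'\cap U=\{m\}$. Then $T,T'$ are disjoint, and lowness gives $1\in T'$. So $T$ occupies positions 2, 3, 6 in $T\cup T'$. Since $q\le5$, the elements $p,q$ occupy positions 2 and 3.

If $m=1$, then $U=134$ and $\min W\ge5$. If $m>1$, then $\{p,q\}=23$ and $W=\{1<c<a\}$ with $c\ge4$ and $a\ge6$. Here $m=5$ if $c=4$, and $m=4$ otherwise.

Collecting the cases, with $j\ge6$ throughout, we get:

| $U$ | $W$ |
|---|---|
| 134 | no element in $[1,4]$ |
| 234 | exactly one element in $[1,4]$ |
| 235 | $14j,\ 24j,\ 34j$ |
| 145 | $12j,\ 13j,\ 23j,\ 234,\ 235,\ 145,\ 245,\ 345$ |
| 245 | $134,\ 135$ |
| 345 | $123,\ 124,\ 125$ |

These rows are mutually exclusive. ∎

## 6. Degree two

Let $r=7$ and $\delta=(1,\dots,1)\in\mathbb Z^8$. We use the standard model
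$$\operatorname{Pic}S/\mathbb ZK=E_7^*=\{v\in\mathbb Z^8:\textstyle\sum v_i\text{ even}\}/\mathbb Z\delta .$$
The lines are $x_T=e_T$ and $y_T=-e_T$, with $|T|=2$. The lines $x_T,x_{T'}$ are equal or disjoint when $T\cap T'\ne\emptyset$, and likewise for $y$. The lines $x_T,y_U$ are disjoint when $T\cap U=\emptyset$.

After choosing a splitting of the quotient, the lifts of a line are its representatives in $\mathbb Z^8$. Take $w=0$. Give $e_i$ the height $(i-\frac94)/18$, then lower $e_2$ and raise $e_7$ by the same small rational amount. Thus $\delta$ has height one. The roots are $e_i-e_j$ and $e_V$ with $|V|=4$, and none has integer height.

We find the closest pairs, measuring gaps in units of $1/18$ before the perturbation.

* For the sum $e_V$, the nested pair $x_T,x_{T'}$ has gap at most 4 and beats the other two partitions of $V$. All remaining pairs of lifts have gap at least 6. The other parity is handled by negation.
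* For the sum $e_a-e_c$, the pair $x_{ak},y_{ck}$ has signed gap $\gamma_k=a+c+2k-9$. These gaps increase with $k$, and any two have positive sum. So the least $k\neq a,c$ wins, with gap at most 8. Other lifts have gap at least 16.
* For the sum $0$, the pair $x_{ij},y_{ij}$ has gap $|2(i+j)-9|$. The perturbation makes $23$ the unique winner.

In the last two cases, the other parity is obtained by the reversal $i\mapsto9-i$. Hence the data are admissible, and $\Delta_7$ is given by these rules:

* $x_T,x_{T'}$ are adjacent exactly when $T,T'$ are balanced, and likewise for $y$;
* $x_T,y_U$ are adjacent exactly when $(T,U)$ is low or *high*, meaning low for the reversed order.

The nef classes of degree three not covered by Lemma 5 are $-K+E$ with $E$ a line. By symmetry take $E=x_W$. A triple with this sum has type $yyy$ or $xxy$.

A standard triple of type $yyy$ partitions the complement of $W$ into three nested pairs, so it is unique.

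A triple $\{x_T,x_{T'},y_U\}$ satisfies $e_T+e_{T'}-e_U=e_W$. Suppose $(T,U)$ is only low and $(T',U)$ is only high. Then $T\cap U\subset[1,3]$ and $T'\cap U\subset[6,8]$ are singletons. So $1\in T$, $8\in T'$, and $T\cap T'=\emptyset$, which contradicts nestedness.

Thus both pairs are low or both are high. Lemma 6 gives at most one triple of each kind. There are at most three standard triples in all, and Proposition 4 applies.

## 7. Degree one

Let $r=8$, $\delta=(1,\dots,1)\in\mathbb Z^9$ and $d(v)=\frac13\sum v_i$. We use
$$K^\perp=E_8=\{v\in\mathbb Z^9:d(v)\in\mathbb Z\}/\mathbb Z\delta,\qquad (v,v')=\sum v_iv_i'-d(v)d(v').$$
This form is the negative of the intersection form. Identify $a\in\mathcal P$ with $a+K$. Then $\mathcal P$ consists of
$$o=0,\qquad z_{kl}=e_k-e_l,\qquad x_T=e_T,\qquad y_T=-e_T\qquad(|T|=3).$$
We say that $o$ and the $z_{kl}$ have type $z$. We call $k$ the *source* and $l$ the *target* of $z_{kl}$. The class $a+b$ is nef exactly when $(a,b)\le0$. As in §6, lifts are representatives in $\mathbb Z^9$.

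### 7.1 The complex

Define $\Delta_8$ by the following adjacency rules and their negatives.

* **(zz)** The element $o$ is adjacent to everything of type $z$. The roots $z_{kl},z_{k'l'}$ are adjacent exactly when $k\ne l'$, $k'\ne l$ and $(k-k')(l-l')\ge0$.
* **(zx)** The element $o$ is adjacent to $x_T$ exactly when $T=789$. The pair $z_{kl},x_T$ is adjacent exactly when it is of one of two kinds:
  * *short*: ($k\in T$ or $k<\min T$) and ($l\notin T$ or $[l,9]\subset T$);
  * *long*: $k\in T$ and $[1,l]\subset T$.
* **(xx)** $x_T,x_{T'}$ are adjacent exactly when $T,T'$ are balanced.
* **(xy)** $x_T,y_U$ are adjacent exactly when $(T,U)$ is low.

**Lemma 7.** *These rules come from admissible data $(\lambda,w)$.*

*Proof.* Let $\sigma_p(v)=v_1+\dots+v_p$. For small rational $\varepsilon>0$, put
$$\Phi(v)=\sum_{p,q=1}^9\varepsilon^{|p-q|}\sigma_p(v)\sigma_q(v).$$
Consider vectors with a fixed support, having $n\le3$ entries $+1$ and $n'\ge n$ entries $-1$. We claim that $\Phi$ is least exactly when the first $2n$ nonzero entries form a final segment of $+--++-$. If $n'=n$, this is up to a global sign.

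At $\varepsilon=0$, the minimizers are the vectors whose first $2n$ nonzero entries cancel in consecutive pairs, since these minimize every $|\sigma_p|$. For such a vector, $\sigma_p$ has signs $\eta_1,\dots,\eta_n$ on $n$ fixed separated intervals. If $n'>n$, there is also a last interval, with sign $\eta_{n+1}=-1$. On these vectors,
$$\Phi=\text{const}+\sum_{i<j}\kappa_{ij}\eta_i\eta_j,\qquad\kappa_{ij}>0.$$
If $j>i+1$ and $i\le h<j$, then $\kappa_{ij}/\kappa_{h,h+1}\to0$ as $\varepsilon\to0$. So the minimum occurs exactly when the $\eta_i$ alternate. This proves the claim.

Choose integers $M\gg M'\gg1$ and put $\ell(v)=M'\sum(5-i)v_i$, so that $\ell(\delta)=0$. Define an even function $\omega$ on $\mathcal P$ by
$$\omega(o)=-100,\qquad \omega(z_{kl})=(k-l)^2,\qquad \omega(\pm x_T)=\Phi(e_T-\delta/2)+\tfrac12\ell(e_T).$$
Give a lift $v$ the height $d(v)/3+\ell(v)/(6M)$, which is not an integer on any root. Put $w=(\omega-\ell^2/(4M))/(9M)$. Then $9M$ times the energy is
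$$Md(v)^2+d(v)\ell(v)+\omega(v).$$

Up to sign and translation by $2\delta$, the sum of a pair of lifts has $d\in\{0,1,2,3\}$. Nefness means that the sum has norm at most 4. Because $M$ is large, a minimizing pair has its two values of $d$ as close as possible. We list all the sums.

* **$d=0$.** The sums are $0$, $e_i-e_j$ and $e_a+e_b-e_c-e_f$. Both members have type $z$, and $\omega$ gives (zz).
* **$d=1$.** The sums are $e_V$ with $|V|=3$, $e_V-e_l$ with $|V|=4$, and $2e_k+e_j$. The pair is $x_T$ and an element of type $z$. The dominant variable term is $\frac32\ell(e_T)$, so we maximize $\sum_{i\in T}i$.
  * In the first case we replace $\min V$ by the largest index outside $V$, unless $V=789$, when the pair is $\{x_{789},o\}$.
  * In the second case we remove $\min V$.
  * In the third case we add to $\{k,j\}$ the largest other index.

  These are the short pairs with nef sum, together with $\{x_{789},o\}$.
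* **$d=2$, with sum $e_T+e_{T'}$.** The variable part of the energy is $\frac12\Phi(e_T-e_{T'})$. This gives (xx).
* **$d=2$, with sum $\delta-2e_k-e_j$.** The pair is $\delta-e_T,\ z_{lk}$ with $T=\{k,j,l\}$. The dominant variable term is $-\frac32\ell(e_T)$, so $l$ is least possible. These are the negatives of the long pairs.
* **$d=3$.** The pair is $e_T,\ \delta-e_U$ with $e_T-e_U$ fixed. The variable part is $\frac12\Phi(e_T+e_U-\delta)$. This gives (xy).

Each minimizer is unique, and the list shows that the two parities give different pairs. So (A1) and (A2) hold.

To find the closest pairs, replace $\omega$ by $\ell^2/(4M)$. For conics, the five cases then choose, respectively, the increasing matching of sources and targets, the largest index sum, the nested pair, the least $l$, and the least common index. These are the same choices, so (A3) holds. ∎

### 7.2 Counting standard triples

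A class $D=-3K+v$ has $D^2=9-(v,v)$. By Lemma 5, we need only consider $(v,v)\le6$. For a triple of roots, this says that the sum $\pi$ of the three pairwise inner products is at most zero.

The class $v$ has exactly three representatives $\tilde v\in\mathbb Z^9$ with $|d(\tilde v)|\le4$. We attach one of them to each standard triple, and show that it determines the triple. Up to negation there are six types:

| type | $zzz$ | $xzz$ | $xxz$ | $xxx$ | $xyz$ | $xxy$ |
|---|---|---|---|---|---|---|
| $d(\tilde v)$ | 0 | 1 | 2 | 3 | 3 | 4 |

For the first four types, $\tilde v$ is the sum of the three vectors. For the last two it is that sum plus $\delta$, after a choice of sign for type $xyz$ made below. Negated triples receive $-\tilde v$.

**Type $zzz$.** By (zz), no source equals a target, and sources are matched with targets in increasing order. So the sum determines the triple. The same holds for a pair of type $zz$.

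**Type $xzz$.** First we exclude a long pair $z_{kl},x_T$. If one occurs, then $1\in T$, so the third element is a root $z_{k'l'}$ with $k'\in T$. All three inner products are nonnegative, so $\pi\le0$ forces $l'\in T$. Then the two roots of type $z$ share an index and have positive inner product, a contradiction.

Let $\Pi$ be the set of indices where $\tilde v$ is positive, and let $n$ be the sum of its positive entries. The triple contains exactly $n-|T\cap\Pi|$ roots of type $z$. We claim that $T$ consists of the $n-2$ largest elements of $\Pi$, completed by the largest remaining indices.

If $o$ occurs, this holds because $T=789$ and $|T\cap\Pi|\ge n-2$. Otherwise $|T\cap\Pi|=n-2$. Each element of $\Pi\setminus T$ is a source, so it is below $\min T$. Each $l\in T\setminus\Pi$ is a target, so $[l,9]\subset T$. The claim follows.

Thus $\tilde v$ determines $T$, and then the other two elements.

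**Type $xxz$.** The element $o$ cannot occur, since $2x_{789}$ has norm 8. Write the triple as $\{x_T,x_{T'},z_{kl}\}$.

Suppose $z_{kl},x_T$ is long. If $k\in T'$, then $\pi>0$. Otherwise $k<\min T'$ and $l\notin T'$. Then $k,l\in T\setminus T'$ both precede $T'\setminus T$, contrary to (Bal). So both pairs are short.

Put $\xi=e_T+e_{T'}$. We have two implications:
$$\xi_k\le1\ \Rightarrow\ \xi_p=0\text{ for all }p<k,\qquad\quad \xi_l\ge1\ \Rightarrow\ \xi_q=2\text{ for all }q>l.\tag2$$
For the first, say $k\notin T'$, so that $k<\min T'$. If $T$ contained some $p<k$, it would also contain $k$, contrary to (Bal). For the second, say $[l,9]\subset T$. If some $q>l$ were outside $T'$, then $l$ would be too, again contrary to (Bal).

Now suppose two such triples have the same sum, so that $\xi+e_k-e_l=\xi'+e_{k'}-e_{l'}$. If $k'<k$, then $\xi_k\le1$ and $\xi_{k'}\ge1$. If $l<l'$, then $\xi_l\ge1$ and $\xi_{l'}\le1$. Both contradict (2). By symmetry $k=k'$ and $l=l'$. Hence $\xi=\xi'$, which determines the balanced pair.

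**Type $xxx$.** Write the three sets as increasing rows of a $3\times3$ array. For balanced rows $(t_i)$ and $(t_i')$, the partial sums of $e_T-e_{T'}$ lie in $\{0,\pm1\}$, and their successive nonzero runs alternate in sign. This implies:

1. $t_i\le t'_{i+1}$;
2. $t_i<t_i'<t_{i+1}<t'_{i+1}$ is impossible;
3. if $t_2=t_2'$, then $(t_1-t_1')(t_3-t_3')\le0$.

By the first property, $\tilde v$ determines each column as a multiset.

Process the rows in decreasing order of $t_i$, breaking ties by increasing $t_{i+1}$. By the second property, each row takes the smallest unused entry of column $i+1$ that exceeds its $t_i$. So the multisets of pairs $(t_1,t_2)$ and $(t_2,t_3)$ are determined. The third property determines how they are joined.

In this type, $\tilde v$ has no negative entry.

**Type $xyz$.** The element $o$ cannot occur, since $(789,789)$ is not low. For $\{x_T,y_U,z_{kl}\}$ we have
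$$\pi=1-|T\cap U|+[k\in T]-[l\in T]+[l\in U]-[k\in U]\le0,$$
where brackets denote indicators. Negation exchanges $(T,k)$ with $(U,l)$.

The pairs $z_{kl},x_T$ and $z_{lk},x_U$ cannot both be long. If they were, then $1,k,l\in T\cap U$. Lowness would force $T=U=145$, and then $k=l=1$.

So assume that $z_{kl},x_T$ is short. Then $l\notin T$. Otherwise $l\ge7$, and adjacency of $z_{lk},x_U$ would force $l\in T\cap U\subset[1,5]$. There are two cases.

* *The pair $z_{lk},x_U$ is long.* Then $l\in U\setminus T$ and $[1,k]\subset U$. If $k\in T$, then $\pi\le0$ gives $|T\cap U|=2$. Lowness would then require a missing index below $k$, which is impossible. So $k<\min T$. Now $\pi\le0$ puts the third element of $U$ in $T$, hence above $k$. Thus $[1,k]\subset\{k,l\}$.
* *The pair $z_{lk},x_U$ is short.* By symmetry $k\notin U$, so $|T\cap U|\ge1+[k\in T]+[l\in U]$. If $k$ or $l$ is missing, it lies below $T\cap U$. Lowness allows at most one such index. So $k\in T\setminus U$ or $l\in U\setminus T$. Hence $|T\cap U|=2$ and exactly one of these holds. After negating if necessary, $l\in U$, and $k<\min T$ is the only missing index below $T\cap U$. Again $[1,k]\subset\{k,l\}$.

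In both cases $l\in U\setminus T$, and $k$ is the least index other than $l$. The vector
$$\tilde v=\delta+e_T-e_U+e_k-e_l$$
has exactly one negative entry, at $l$. This distinguishes it from type $xxx$. It determines $l$, then $k$, then $e_T-e_U$, and finally the low pair $(T,U)$.

**Type $xxy$.** Put $u=\tilde v-\delta=e_T+e_{T'}-e_U$. Suppose $u$ has $a$ entries equal to $2$ and $c$ entries equal to $-1$. Then $(v,v)=2+2a+2c$, so $a+c\le2$. The case $(a,c)=(2,0)$ is impossible, since $\sum u_i=3$.

These $a+c$ indices lie in $T\triangle U$ and in $T'\triangle U$, but not in $T\triangle T'$. Deleting them and renumbering therefore preserves lowness and balance. What remains is the situation of Lemma 6, with sizes $(3-a,3-c)$. So $u$ determines the triple.

Every nef class of degree three is therefore the sum of at most three standard triples. Proposition 4 applies for $r=8$, and **Theorem 2 is proved.** ∎

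## 8. Proof of Corollary 3

Every commutative Koszul algebra satisfies $b_{i,j}=0$ for $j>2i$. This is due to Backelin and Kempf; see [ACI].

For sharpness, let $Q$ be a conic. Since $Q$ is nef, the Koszul complex in degree $iQ$ involves only $A'=\bigoplus_{D\cdot Q=0}A_D$ and the $2(r-1)$ variables given by the fibre components.

Each effective $D$ with $D\cdot Q=0$ is uniquely $nQ+N$, where $N$ is effective and involves at most one component of each reducible fibre. Moreover $H^0(D)\cong\operatorname{Sym}^nH^0(Q)$. So $A'$ is defined by the $r-3$ linear relations among the $r-1$ products of fibre components. These products form a regular sequence in the polynomial ring, so $A'$ is a complete intersection of $r-3$ quadrics of degree $Q$. Hence $b_{i,iQ}(A)=\binom{r-3}{i}$, which is nonzero for $i\le r-3$. ∎
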